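\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pro}{\mathbb P}
\newcommand{\LL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On point-plane incidences and vector fields in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Rudnev's theorem: $m$ points and $n\leq m$ planes in $\Pro^3$, with at most $k$ of the planes through any line, form
$$O(m\sqrt n+km)$$
incidences, provided that $n=O(p^2)$ if the field has characteristic $p>0$.

The earlier proofs pass to lines in three-space and depend on the theory of ruled surfaces. Ours stays in the plane. A counting argument reduces the theorem to the weak Dirac theorem for line arrangements, which we prove over any field by finding one polynomial vector field tangent to all the lines. Only linear algebra and unique factorisation of polynomials are used. If $p=0$ or $n\leq p^2/8$, the resulting bound is $10m\sqrt n+km$.
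\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field, $p$ is its characteristic, and $\Pro^2$, $\Pro^3$ are the projective plane and space over $\F$. Upper bounds in terms of $p$ are to be ignored when $p=0$. We write $X=O(Y)$ if $X\leq CY$ for a constant $C$. For a set $P$ of $m$ points and a set $\Pi$ of $n\geq1$ planes in $\Pro^3$, put
$$I(P,\Pi)=\{(q,\pi)\in P\times\Pi:\ q\in\pi\}.$$

All $mn$ pairs are incidences when the points lie on a line common to the planes, so a useful bound must limit collinearity. Over $\R$, such bounds go back to Edelsbrunner, Guibas and Sharir \cite{EGS}. Elekes and T\'oth \cite{ET} later derived one from the Szemer\'edi-Trotter theorem \cite{ST}. Rudnev \cite{R} found a bound that holds in positive characteristic as well. It led to much stronger sum-product and point-line estimates in that setting, see \cite{RRS}, \cite{SZ}.

Rudnev's proof uses the Klein quadric to turn incidences into intersections of lines in a three-dimensional variety. He counts these by adapting a theorem of Guth and Katz \cite{GK}. The shortest proof known to us is de Zeeuw's \cite{Z}, in which a direct map to lines in $\F^3$ replaces the Klein quadric. The count of intersections remains the hard part. De Zeeuw puts one family of lines on a surface and treats its components by results of Koll\'ar \cite{Ko}. Ruled components require the structure theory of ruled surfaces. Non-ruled ones require the Monge-Salmon-Cayley theorem, with its version in positive characteristic, and an estimate for the arithmetic genus.

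Recently Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} extended the Szemer\'edi-Trotter theorem to positive characteristic; see also Yu \cite{Y}. They use polynomials in the two coordinates of a point and the slope of a line through it. We show that the simplest such polynomials, those linear in the slope, suffice for Rudnev's theorem. No result from any of the above papers is assumed.

\section{Main results}

The first assertion below is Theorem 3 of \cite{R}. The second is the explicit form in which we prove it.

\begin{theorem}\label{main}
Let $P$ be a set of $m$ points and $\Pi$ a set of $n$ planes in $\Pro^3$. Let $k$ be the largest number of planes of $\Pi$ containing a common line. If $m\geq n$ and $n=O(p^2)$, then
\begin{equation}\label{rudnev}
|I(P,\Pi)|=O(m\sqrt n+km).
\end{equation}
If $n\leq p^2/8$, then for every $m$,
\begin{equation}\label{explicit}
|I(P,\Pi)|\leq m\max\big(k,\,6\sqrt{2n}\big)+n\sqrt{2n}.
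\end{equation}
\end{theorem}

All the algebra goes into a statement about the plane. A \emph{crossing} of a set of lines is a point lying on at least two of them.

\begin{theorem}\label{dirac}
Let $t$ be a positive integer with $2t\leq p$. Let $\LL$ be a finite set of lines in $\Pro^2$, each containing at most $t$ crossings of $\LL$. Then either all the lines of $\LL$ pass through one point, or $|\LL|\leq 6t$.
\end{theorem}

Over $\R$, and with an unspecified constant, this is the dual form of the weak Dirac theorem of Beck \cite{B} and Szemer\'edi and Trotter \cite{ST}. Han \cite{H} obtained the constant $3$ from an inequality of Langer \cite{La} for complex line arrangements. In positive characteristic, with worse constants, it can be deduced from \cite{Le} by Beck's dyadic argument. The direct proof given here is much shorter.

\medskip
Here is the plan. Seen from a point $q$, the planes through $q$ are lines in a projective plane. After discarding $O(n^{3/2})$ incidences, each of these lines has at most $\sqrt{2n}$ crossings. Theorem \ref{dirac} then leaves $O(\sqrt n+k)$ planes through each $q$.

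For Theorem \ref{dirac}, we make a vector field of degree less than $2t$ tangent to the lines of $\LL$, one line at a time. As there are few crossings, many earlier lines meet a new line at the same points, and this makes the new tangency cheap. After about $3t$ lines it costs nothing. On the other hand, a vector field of degree $d<p$ is tangent to at most $3d$ lines, unless all but $d$ of them are concurrent.

\section{Acknowledgment}

Several ideas below come from earlier work. Projecting from each point and invoking a Beck-type theorem in the plane is the strategy of Elekes and T\'oth \cite{ET}. Lemma \ref{local}, with its proof, is the case of degree one in the slope of a step in Lewko's argument \cite{Le}. In the theory of arrangements, tangent vector fields are called logarithmic derivations, and the same divisibility underlies Terao's addition theorem; see \cite[Chapter 4]{OT}. The polynomial $W$ in Lemma \ref{global} is the classical one for bounding the number of invariant lines of a vector field in characteristic zero \cite{AGL}, \cite{Pe}. Miao and Xie \cite{MX} differentiate along lines in a similar way. What we add is the dimension count in Section \ref{proof} and the assembly of these pieces into a proof of Theorem \ref{main}.

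\section{Geometric set-up}

\subsection{Vector fields tangent to lines}

In this subsection every line has the form $y=ax+b$ in $\F^2$. A polynomial $f\in\F[x,y]$ \emph{vanishes} on this line if $f(x,ax+b)$ is the zero polynomial, that is, if $y-ax-b$ divides $f$. Thus a nonzero $f$ vanishes on at most $\deg f$ lines.

A \emph{vector field} is a pair $V=(A,B)$ of polynomials in $\F[x,y]$. Its degree is the larger of their degrees. For a line $\ell$ with equation $y=ax+b$, set
$$V_\ell(x)=B(x,ax+b)-aA(x,ax+b).$$
This polynomial depends linearly on $V$ and has degree at most $\deg V$. We call $V$ \emph{tangent} to $\ell$ if $V_\ell$ is the zero polynomial.

\begin{lemma}\label{local}
Suppose that $V$ is tangent to $j\geq1$ distinct lines through a point $(x_0,y_0)$. Then $(x-x_0)^{j-1}$ divides $V_\ell$ for every line $\ell$ through that point.
\end{lemma}

\begin{proof}
Translate the point to the origin. Let $A_i,B_i$ be the homogeneous parts of $A,B$ of degree $i$. If $\ell$ is the line $y=ax$, the coefficient of $x^i$ in $V_\ell$ is
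$$B_i(1,a)-aA_i(1,a).$$
As a polynomial in $a$, this has degree at most $i+1$, and the $j$ given slopes are among its roots. So it is identically zero for $i\leq j-2$.
\end{proof}

\begin{lemma}\label{global}
Let $d<p$. Suppose that a nonzero vector field $V$ of degree at most $d$ is tangent to every line of a finite set $\LL$. Then either $|\LL|\leq3d$, or all but at most $d$ lines of $\LL$ pass through one point of $\Pro^2$.
\end{lemma}

\begin{proof}
Write $V=(gA,gB)$ with $A,B$ coprime, and let $e=\deg g$. Set aside the at most $e\leq d$ lines on which $g$ vanishes. The field $(A,B)$ has degree at most $d-e$ and is tangent to the remaining lines. With subscripts denoting partial derivatives, put
$$W=A^2B_x+AB(B_y-A_x)-B^2A_y.$$
On a remaining line $y=ax+b$ we have $B=aA$. Differentiating along the line gives $B_x+aB_y=a(A_x+aA_y)$. Hence, on this line,
$$W=A^2\big(B_x+a(B_y-A_x)-a^2A_y\big)=0.$$
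If $W$ is not the zero polynomial, it follows that $|\LL|\leq e+3(d-e)\leq3d$.

Suppose now that $W=0$. We claim that
\begin{equation}\label{radial}
(A,B)=(cx-\alpha,\ cy-\beta)
\end{equation}
for some $\alpha,\beta,c\in\F$, not all zero. If $A$ or $B$ is zero, the other is a nonzero constant by coprimality, and \eqref{radial} holds with $c=0$. Otherwise, $W=0$ shows that $A$ divides $B^2A_y$. So $A$ divides $A_y$, which forces $A_y=0$ by comparing degrees. Likewise $B_x=0$, and then $W=0$ gives $A_x=B_y$. Since $d<p$, we have $A\in\F[x]$ and $B\in\F[y]$, so $A_x=B_y$ is a constant $c$. Using $d<p$ once more, we obtain \eqref{radial}.

The field \eqref{radial} is tangent to $y=ax+b$ exactly when $\beta=a\alpha+bc$. So every remaining line passes through the point $(\alpha:\beta:c)$ of $\Pro^2$.
\end{proof}

\begin{remark}
The last part of this proof is the only place where the characteristic matters. The condition $d<p$ cannot be relaxed: $(x^p-x,\,y^p-y)$ is tangent to all $p^2$ lines $y=ax+b$ with $a,b\in\F_p$.
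\end{remark}

\subsection{From planes in $\Pro^3$ to lines in $\Pro^2$}\label{reduction}

Given $P$ and $\Pi$, put $t=\lfloor\sqrt{2n}\rfloor$. For $\pi\in\Pi$, consider the set of lines
$$\Lambda_\pi=\{\pi\cap\pi':\ \pi'\in\Pi,\ \pi'\neq\pi\}.$$
Call an incidence $(q,\pi)$ \emph{rich} if $q$ lies on more than $t$ distinct lines of $\Lambda_\pi$, and \emph{poor} otherwise.

\begin{lemma}\label{rich}
There are at most $nt$ rich incidences.
\end{lemma}

\begin{proof}
Suppose that one plane $\pi$ has rich incidences with $t+1$ points $q_0,\dots,q_t$. Two points lie on only one line, so at least $t+1-i$ lines of $\Lambda_\pi$ contain $q_i$ and none of $q_0,\dots,q_{i-1}$. Then
$$|\Lambda_\pi|\geq(t+1)+t+\dots+1>\tfrac12(t+1)^2>n,$$
which is impossible. So each plane has at most $t$ rich incidences.
\end{proof}

For $q\in P$, let $\Pi_q$ be the set of planes that form a poor incidence with $q$. Choose a plane $\sigma$ of $\Pro^3$ not containing $q$, and put
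$$\LL_q=\{\pi\cap\sigma:\ \pi\in\Pi_q\}.$$
Intersection with $\sigma$ identifies the planes and lines through $q$ with the lines and points of $\sigma$, and it preserves inclusion. Hence $|\LL_q|=|\Pi_q|$. Each crossing of $\LL_q$ on the line $\pi\cap\sigma$ corresponds to a line of $\Lambda_\pi$ through $q$. As $(q,\pi)$ is poor, \emph{each line of $\LL_q$ contains at most $t$ crossings of $\LL_q$.}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the planar statement first.

\begin{proof}[Proof of Theorem \ref{dirac}]
Let $\LL=\{\ell_0,\dots,\ell_{N-1}\}$, and assume that these lines are not all concurrent. Extending the field does not change the crossings, so we may take $\F$ infinite. Choose affine coordinates in which no crossing is at infinity and no line of $\LL$ is vertical.

Put $d=2t-1<p$. For $0\leq i\leq N$, let $U_i$ be the space of vector fields of degree at most $d$ tangent to the $i$ lines $\ell_0,\dots,\ell_{i-1}$. Then $\dim U_0=(d+1)(d+2)$, and $U_{i+1}$ is the kernel of the linear map $V\mapsto V_{\ell_i}$ on $U_i$. The rank $r_i$ of this map is at most $d+1$.

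For $i\geq t$ we can do better. The $i$ earlier lines meet $\ell_i$ in $s\leq t$ points, with distinct abscissae $x_1,\dots,x_s$. Say $j_\nu$ of these lines pass through the $\nu$th point, so that $j_1+\dots+j_s=i$. By Lemma \ref{local}, for every $V\in U_i$ the polynomial $V_{\ell_i}$ is a multiple of
$$\prod_{\nu=1}^s(x-x_\nu)^{j_\nu-1}.$$
This product does not depend on $V$ and has degree $i-s\geq i-t$. Therefore
$$r_i\leq\max\big(0,\ d+1-(i-t)\big).$$
Use the first bound on $r_i$ for $i<t$ and the second for $i\geq t$. Since $2t<d+2$,
$$\dim U_0-\dim U_N=\sum_{i<N}r_i\leq t(d+1)+\frac{(d+1)(d+2)}2<(d+1)(d+2).$$
So $U_N$ contains a nonzero vector field, and Lemma \ref{global} applies.

In the first case of that lemma, $N\leq3d<6t$. In the second, all but at most $d$ of the lines pass through a point $o$. Some line of $\LL$ misses $o$, and the lines through $o$ meet it at distinct crossings. So there are at most $t$ of them, and $N\leq d+t<6t$.
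\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $n\leq p^2/8$, so that $t=\lfloor\sqrt{2n}\rfloor$ satisfies $2t\leq p$. For each $q\in P$, apply Theorem \ref{dirac} to the set $\LL_q$ of Section \ref{reduction}. Either $|\Pi_q|\leq6t$, or the lines of $\LL_q$ share a point. In the latter case the planes of $\Pi_q$ share a line through $q$, and $|\Pi_q|\leq k$. So there are at most $m\max(k,6t)$ poor incidences. Together with Lemma \ref{rich}, this gives \eqref{explicit}. For $m\geq n$, the right-hand side of \eqref{explicit} is at most $10m\sqrt n+km$.

It remains to prove \eqref{rudnev} when $p>0$ and $n\leq Cp^2$, for an arbitrary constant $C$. If $p=2$, then $|I(P,\Pi)|\leq mn\leq4Cm$. If $p\geq3$, then $\lfloor p^2/8\rfloor\geq p^2/16$. Split $\Pi$ into at most $\lceil16C\rceil$ parts, each with at most $p^2/8$ planes, and add the bounds for the parts.
\end{proof}

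\section{Two refinements of Theorem \ref{main}}

Applications often need a weaker hypothesis on collinearity. The same argument gives the two standard variants, due to Rudnev \cite[Theorem 3*]{R} and de Zeeuw \cite[Theorem 4.1]{Z}. As above, splitting $\Pi$ extends them to $n=O(p^2)$ at the cost of a constant factor.

\begin{corollary}
Let $P,\Pi$ be sets of $m$ points and $n\leq p^2/8$ planes in $\Pro^3$.

\textup{(i)} Let $L^*$ be a set of lines, and suppose that every line outside $L^*$ lies in at most $k$ planes of $\Pi$. Let $I^*$ be the set of incidences $(q,\pi)$ for which no $l\in L^*$ satisfies $q\in l\subset\pi$. Then $|I^*|$ is at most the right-hand side of \eqref{explicit}.

\textup{(ii)} Suppose that every line lying in more than $k$ planes of $\Pi$ contains at most $s$ points of $P$. Then \eqref{explicit} holds with $2sn$ added to its right-hand side.
\end{corollary}

\begin{proof}
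(i) Keep in $\Pi_q$ only the planes $\pi$ with $(q,\pi)\in I^*$. If any are left and they share a line through $q$, that line is not in $L^*$. The rest of the proof is unchanged.

(ii) We need only bound the poor incidences at points $q$ with $|\Pi_q|>\max(k,6t)$. By Theorem \ref{dirac}, the planes of such a $\Pi_q$ share a line through $q$, and this line contains at most $s$ points of $P$. Let $l_1,\dots,l_h$ be the distinct lines arising in this way, and let $n_i>t$ be the number of planes of $\Pi$ containing $l_i$. Two lines lie in at most one common plane, so the count in Lemma \ref{rich} gives $h\leq t$. By inclusion-exclusion, $\sum n_i\leq n+\binom h2\leq2n$. The incidences in question therefore number at most $s\sum n_i\leq2sn$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} J. C. Art\'es, B. Gr\"unbaum, J. Llibre, \emph{On the number of invariant straight lines for polynomial differential systems}, Pacific J. Math. \textbf{184} (1998), 207--230.

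\bibitem{B} J. Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry}, Combinatorica \textbf{3} (1983), 281--297.

\bibitem{EGS} H. Edelsbrunner, L. Guibas, M. Sharir, \emph{The complexity of many cells in arrangements of planes and related problems}, Discrete Comput. Geom. \textbf{5} (1990), 197--216.

\bibitem{ET} G. Elekes, C. D. T\'oth, \emph{Incidences of not-too-degenerate hyperplanes}, Proc. 21st Annual Symposium on Computational Geometry (2005), 16--21.

\bibitem{GK} L. Guth, N. H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{H} Z. Han, \emph{A note on the weak Dirac conjecture}, Electron. J. Combin. \textbf{24} (2017), Paper 1.63.

\bibitem{Ko} J. Koll\'ar, \emph{Szemer\'edi-Trotter-type theorems in dimension $3$}, Adv. Math. \textbf{271} (2015), 30--61.

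\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. \textbf{86} (2003), 358--396.

\bibitem{Le} M. Lewko, \emph{A Szemer\'edi-Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

\bibitem{MX} C. Miao, R. Xie, \emph{The Szemer\'edi-Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{OT} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Pe} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

\bibitem{RRS} O. Roche-Newton, M. Rudnev, I. D. Shkredov, \emph{New sum-product type estimates over finite fields}, Adv. Math. \textbf{293} (2016), 589--605.

\bibitem{R} M. Rudnev, \emph{On the number of incidences between points and planes in three dimensions}, Combinatorica \textbf{38} (2018), 219--254; arXiv:1407.0426.

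\bibitem{SZ} S. Stevens, F. de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. London Math. Soc. \textbf{49} (2017), 842--858.

\bibitem{ST} E. Szemer\'edi, W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{Y} H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi-Trotter theorem}, arXiv:2610.10649 (2026).

\bibitem{Z} F. de Zeeuw, \emph{A short proof of Rudnev's point-plane incidence bound}, arXiv:1612.02719 (2016).

\end{thebibliography}

\end{document}
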